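\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Borcea's duality without product formulas or lattices]
{Borcea's Duality for Rank Two Affine Lie Algebras without Product Formulas
or Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

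\begin{abstract}
Borcea showed that the principal vacuum spaces of the level $2k+1$ standard
$A_2^{(2)}$-modules are counted by specialized characters of the level $k$
standard $A_1^{(1)}$-modules, and that a simple generalized vertex operator
algebra of rank $6k/(k+2)$ acts irreducibly on them with the corresponding
$q$-traces. We give short proofs of both statements. The first follows from
an equality of Weyl-Kac numerators. The second is obtained by projecting
vertex operators onto the vacuum spaces.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a duality between the standard modules of
$A_1^{(1)}$ and $A_2^{(2)}$ found by Borcea \cite{Bor}. Let $k$ be a positive
integer, $l=2k+1$ and $0\le k_0\le k$. Write $L_{k_0,k}$ for the level $k$
standard $A_1^{(1)}$-module, and $L'_{k_0,l}$ for the level $l$ standard
$A_2^{(2)}$-module, whose highest weight has coefficient $k_0$ at
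$\Lambda_0$. Let $\Omega_{k_0,l}$ be the vacuum space of $L'_{k_0,l}$ for the
principal Heisenberg subalgebra. The duality \cite[Theorem 2.2.1]{Bor} says
that the graded dimension of this space is the rescaled $(1,2)$-specialized
character of $L_{k_0,k}$:
\begin{equation}\label{main1}
  \dim_*\Omega_{k_0,l}=\ch_{k_0,k}(q^{1/6},q^{2/6})
\end{equation}
(the notation is fixed in \S 2.1). The final theorem of Borcea's paper
\cite[Theorem 4.4.8]{Bor} puts this in vertex-algebraic form. A quotient
$\Omega^A$ of the Heisenberg vacuum space of $L(l\Lambda_0;A_2^{(1)})$ is a
simple generalized vertex operator algebra (GVOA) of rank $6k/(k+2)$, and it
acts irreducibly on every $\Omega_{k_0,l}$. The resulting $q$-trace equals
that of $L_{k_0,k}$, viewed as a twisted module for the tensor square of the
vertex operator algebra (VOA) $L(k\Lambda_0;A_1^{(1)})$. We prove both
statements (Theorems \ref{thm:char} and \ref{thm:main}), using none of the
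results of \cite{Bor}.

In \cite{Bor}, the two sides of \eqref{main1} are evaluated separately, in two
cases each, by the product formulas of Lepowsky, Milne and Wakimoto
(\cite{L1}, \cite{LM}, \cite{W}). The extension to $C_n^{(1)}$ and
$A_{2n}^{(2)}$ by Butorac, Ko\v{z}i\'c, Meurman and Primc
\cite[Theorem 8.1]{BKMP} also goes through product formulas. Here we do not
evaluate either side. The two Weyl-Kac numerators are the same series after a
substitution, so only the denominators have to be compared. The cause is the
conjugacy of the two Cartan matrices, which, as Borcea points out, also lies
behind the product formulas. Comparing Weyl numerators under a rescaling of the
simple roots is a known device; see for instance \cite{KS} and \cite{Mc}.

Borcea's proof of the second statement embeds the modules in tensor products of
$l$ untwisted or twisted lattice modules. It relies on the theories of relative
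vertex operators of Dong and Lepowsky (\cite{DL1}, \cite{DL2}) and on the
equivalence theorem of Lepowsky and Wilson \cite{LW}. We work instead inside
the standard modules, with the projection $p$ onto the vacuum space. Applying
$p$ to the ordinary Jacobi identity gives the generalized one. The group $A$
consists of the elements $\sigma(t)t^{-1}$, where $\sigma$ is the principal
automorphism and $t$ runs over certain extremal vectors. These elements act
trivially on $\Omega_{k_0,l}$ because $t$ and $\sigma(t)$ act in the same way.

Several of these ideas have earlier sources. The projected operators are the
$Z$-operators of \cite{LW}, and Lemma \ref{lem:Z} is the part of that theory
which we need. The lattice-free construction of a generalized vertex algebra
on a vacuum space, and of its quotients, is due to Li \cite{Li2}, who left the
twisted case for later work. We reprove what we use of it. Subgroups of
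elements $\sigma(t)t^{-1}$ are familiar from twisted lattice constructions
(\cite{L2}, \cite{FLM}). What we add is the short route through these ideas
and the lattice-free treatment of the twisted action in \S 4.3.

The plan is as follows. Section 2 proves \eqref{main1}. In \S 3.1 we state the
standard facts on VOAs that we assume, and in \S 3.2 we compute the $q$-traces.
Section 4 constructs $\Omega^A$ and its action. The Appendix, on which the
proofs do not depend, matches our objects with those of \cite{Bor}.

We put $\eta=\exp(\pi i/3)$. Binomials are expanded in nonnegative powers of
the second summand, and $\delta(z)=\sum_{n\in\Z}z^n$.

\numberwithin{equation}{subsection}

\section{The duality for characters of rank two affine Lie algebras}

We fix realizations of the two algebras and then compare their character
formulas. The background used in this section is in \cite{K}.

\subsection{Preliminaries and notations}

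Let $\fa$ be $\fsl(2,\C)$ or $\fg=\fsl(3,\C)$, with the form
$\langle x,y\rangle=\tr xy$ and a principal $\fsl_2$-triple $E,H,F$. Thus
$\langle H,H\rangle$ is $2$ or $8$. Let $\nu$ be the automorphism of
$\fsl(2,\C)$ with $\nu H=H$ and $\nu E=\eta^4E$. Let $E_0$ be a lowest root
vector of $\fg$, and let $\sigma$ be the principal automorphism, with
$\sigma H=H$, $\sigma E=\eta E$ and $\sigma E_0=\eta E_0$. The basis $H,E,F$,
completed for $\fg$ by the vectors $(\operatorname{ad}E)^jE_0$, $0\le j\le4$,
consists of joint eigenvectors of the automorphism and of
$\operatorname{ad}H$. Their eigenvalues are $e^{2\pi ir}$ and $\mu$, where
$(r,\mu)$ runs through
\begin{equation}\label{table}
\begin{aligned}
 \nu:&\quad (0,0),\ (\tfrac23,2),\ (\tfrac13,-2);\\
 \sigma:&\quad (0,0),\ (\tfrac16,2),\ (\tfrac56,-2),\ (\tfrac16,-4),\
 (\tfrac26,-2),\ (\tfrac36,0),\ (\tfrac46,2),\ (\tfrac56,4).
\end{aligned}
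\end{equation}

For $\phi\in\{1,\nu,\sigma\}$, let $\fa_n$ be the $e^{2\pi in}$-eigenspace of
$\phi$. The affine algebra $\hat\fa[\phi]$ is spanned by a central element $c$
and the elements $x(n)$, $x\in\fa_n$, with
\[
 [x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}\langle x,y\rangle c .
\]
For arbitrary $x\in\fa$, $x(n)$ refers to the component of $x$ in $\fa_n$. The
choice $\phi=\nu$ gives $A_1^{(1)}$, with simple roots $\alpha_0,\alpha_1$ of
degrees $\frac13,\frac23$. The choice $\phi=\sigma$ gives $A_2^{(2)}$, with
simple roots of degree $\frac16$. The Cartan matrices $(\alpha_j(h_i))$ are
\[
 \begin{pmatrix}2&-2\\-2&2\end{pmatrix}\quad\text{and}\quad
 \begin{pmatrix}2&-1\\-4&2\end{pmatrix},
\]
and $h_1=H(0)+\frac23c$ in both cases. The highest weights $\Lambda$ of
$L_{k_0,k}$ and $L'_{k_0,l}$ are $k_0\Lambda_0+(k-k_0)\Lambda_1$ and
$k_0\Lambda_0+(l-2k_0)\Lambda_1$. We write $\ch_{k_0,k}(x,y)$ and
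$\ch'_{k_0,l}(x,y)$ for their characters multiplied by $e^{-\Lambda}$, in the
variables $x=e^{-\alpha_0}$, $y=e^{-\alpha_1}$. The graded dimension $\dim_*$
is normalized so that a highest weight vector has degree $0$.

The centralizer $\fs$ of $E+E_0$ is a Cartan subalgebra of $\fg$, on which
$\sigma$ has eigenvalues $\eta^{\pm1}$. Hence
\begin{equation}\label{sigma}
 \sigma^3=-1,\qquad \sigma+\sigma^{-1}=1,\qquad \sigma-1=\sigma^2
 \qquad\text{on }\fs.
\end{equation}
Let $W$ be a level $l$ standard module for $\hat\fg=\hat\fg[1]$ or for
$\hat\fg[\sigma]$. Let $\hat\fs_\pm$ be the span of the $h(n)$ with $h\in\fs$,
$\pm n>0$, and let $\Omega_W$ be the subspace of $W$ killed by $\hat\fs_+$. By
the Stone-von Neumann theorem \cite[Theorem 1.7.3]{FLM},
\begin{equation}\label{SvN}
 W=S(\hat\fs_-)\otimes\Omega_W .
\end{equation}
For $W=L'_{k_0,l}$ the space $\Omega_W$ is $\Omega_{k_0,l}$, and \eqref{SvN}
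gives
\begin{equation}\label{P}
 \ch'_{k_0,l}(q^{1/6},q^{1/6})=P(q^{1/6})\dim_*\Omega_{k_0,l},\qquad
 P(q)=\prod_{n>0,\ n\equiv\pm1\ (6)}(1-q^n)^{-1}.
\end{equation}

\subsection{Comparison of the numerators}

For $\theta=a\Lambda_0+b\Lambda_1$, let $D_{a,b}(x,y)$ and $D'_{a,b}(x,y)$ be
the sums $\sum_w\det(w)e^{w\theta-\theta}$ over the Weyl groups of $A_1^{(1)}$
and $A_2^{(2)}$ respectively. With $a=k_0+1$ and $b=k-k_0+1$, the Weyl-Kac
formula \cite[\S 10.4]{K} reads
\[
 \ch_{k_0,k}=D_{a,b}/D_{1,1},\qquad \ch'_{k_0,l}=D'_{a,2b}/D'_{1,1}.
\]
Both Weyl groups are infinite dihedral, with generators $r_0,r_1$. Write
$\theta-w\theta=m_0\alpha_0+m_1\alpha_1$. Replacing $w$ by $r_iw$ adds
$(w\theta)(h_i)$ to $m_i$, so the two numerators are governed by the rules
\[
\begin{array}{lll}
 D_{a,b}: & r_0\colon m_0\mapsto a-m_0+2m_1, &
            r_1\colon m_1\mapsto b-m_1+2m_0;\\[2pt]
 D'_{a,2b}: & r_0\colon m'_0\mapsto a-m'_0+m'_1, &
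            r_1\colon m'_1\mapsto 2b-m'_1+4m'_0.
\end{array}
\]
Both start from $(0,0)$, and they agree under $(m_0',m_1')=(m_0,2m_1)$.
Therefore
\begin{equation}\label{num}
 D'_{a,2b}(x,y)=D_{a,b}(x,y^2).
\end{equation}
By \eqref{table}, each eigenspace of $\nu$ or $\sigma$ has dimension $1$,
except that $\dim\fg_{\pm1/6}=2$. The denominator formula thus gives
\[
 D_{1,1}(q,q^2)=\prod_{n>0}(1-q^n)=P(q)\,D'_{1,1}(q,q).
\]
Hence $\ch'_{k_0,l}(q,q)=P(q)\ch_{k_0,k}(q,q^2)$. Together with \eqref{P}, this
proves the duality.

\begin{theorem}\label{thm:char}
For every $k\ge1$, the bijection $L_{k_0,k}\mapsto\Omega_{k_0,2k+1}$,
$0\le k_0\le k$, satisfies
$\dim_*\Omega_{k_0,2k+1}=\ch_{k_0,k}(q^{1/6},q^{2/6})$.\hfill$\Box$
\end{theorem}

\begin{remark}
Since \eqref{num} holds for all $a,b$, it also gives the unspecialized identity
$\ch'_{k_0,2k+1}(x,y)=\ch'_{0,1}(x,y)\,\ch_{k_0,k}(x,y^2)$, in which the first
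factor is the character of the basic $A_2^{(2)}$-module.
\end{remark}

\section{Standard modules as twisted representations of VOAs}

We now turn the graded dimensions of Theorem \ref{thm:char} into $q$-traces.
This amounts to computing two lowest weights.

\subsection{GVOAs and twisted modules}

\begin{definition}[\cite{DL1}]
Let $G$ be a finite abelian group with a symmetric bilinear form
$(\cdot\,,\cdot)$ taking values in $\frac1S\Z/2\Z$. A \emph{GVOA of level $S$}
is a space $U=\bigoplus U^g_n$ ($g\in G$, $n\in\frac1S\Z$), with
$\dim U_n<\infty$ and $U_n=0$ for $n\ll0$, together with vectors
$\one\in U^0_0$, $\omega\in U^0_2$ and a linear map $u\mapsto\Y(u,z)$. We
require the following for $u\in U^g$, $v\in U^h$, $w\in U^f$.
\begin{itemize}
\item[(a)] $\Y(u,z)v\in z^{-(g,h)}U^{g+h}((z))$, $\Y(\one,z)=1$, and
$\Y(u,z)\one\in u+zU[[z]]$.
\item[(b)] The modes of $\Y(\omega,z)=\sum L(n)z^{-n-2}$ satisfy the Virasoro
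relations, with a central charge called the \emph{rank}. Moreover $L(0)=n$ on
$U_n$, and $\Y(L(-1)u,z)=\frac{d}{dz}\Y(u,z)$.
\item[(c)] The generalized Jacobi identity holds:
\end{itemize}
\begin{equation}\label{GJ}
\begin{split}
 &z_0^{-1}\Big(\frac{z_1-z_2}{z_0}\Big)^{(g,h)}
 \delta\Big(\frac{z_1-z_2}{z_0}\Big)\Y(u,z_1)\Y(v,z_2)w\\
 &\quad-z_0^{-1}\Big(\frac{z_2-z_1}{z_0}\Big)^{(g,h)}
 \delta\Big(\frac{z_2-z_1}{-z_0}\Big)\Y(v,z_2)\Y(u,z_1)w\\
 &=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-(g,f)}
 \delta\Big(\frac{z_1-z_0}{z_2}\Big)\Y(\Y(u,z_0)v,z_2)w .
\end{split}
\end{equation}
It is \emph{simple} if $0$ and $U$ are the only $G$-graded subspaces stable
under the coefficients of all $\Y(u,z)$. (For nondegeneracy of the form, see
Remark \ref{rem:form}.) A VOA is the case $G=0$, $S=1$.
\end{definition}

Let $(V,Y)$ be a VOA, $\phi$ an automorphism of order $T$, and $(W,Y_W)$ a
$\phi$-twisted module. If $\phi u=e^{2\pi ir}u$ with $0\le r<1$, then
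$Y_W(u,z)=\sum_{n\in r+\Z}u_nz^{-n-1}$. Let $u(z)_-$ and $u(z)_+$ be the parts
of this sum with $n<0$ and $n\ge0$. Besides the $L(-1)$-derivative property, we
use three standard consequences of the twisted Jacobi identity (see \cite{Li1}
and \cite{DLM}). The first two hold for such $u$ and any $v\in V$:
\begin{align}
 [u_n,Y_W(v,z)]&=\sum_{j\ge0}\binom nj z^{n-j}\,Y_W(u_jv,z),\label{J1}\\
 u(z)_-Y_W(v,z)+Y_W(v,z)u(z)_+&=\sum_{j\ge0}\binom rj z^{-j}\,Y_W(u_{j-1}v,z).
 \label{J2}
\end{align}
The third is the modified weak associativity of \cite{DLM}. For any $u,v\in V$,
$w\in W$ and all large $N$, the series $(z_1-z_2)^NY_W(u,z_1)Y_W(v,z_2)w$ lies
in $W((z_1^{1/T},z_2^{1/T}))$, and
\begin{multline}\label{J3}
 \Big[(z_1-z_2)^NY_W(u,z_1)Y_W(v,z_2)w\Big]_{z_1^{1/T}=(z_2+z_0)^{1/T}}\\
 =z_0^N\,Y_W(Y(u,z_0)v,z_2)w .
\end{multline}

For a positive integer $\ell$, the standard $\hat\fa$-module
$V_\ell(\fa)=L(\ell\Lambda_0)$ is a VOA of rank $\ell\dim\fa/(\ell+h^\vee)$,
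where $h^\vee=2$ or $3$ is the dual Coxeter number. Its weight one subspace is
$\fa$. Its conformal vector is
$\omega^\fa=\frac1{2(\ell+h^\vee)}\sum_ja_j(-1)b_j$, for dual bases $\{a_j\}$,
$\{b_j\}$ of $\fa$. Every level $\ell$ standard $\hat\fa[\phi]$-module $W$ is a
$\phi$-twisted $V_\ell(\fa)$-module with $Y_W(x,z)=\sum x(n)z^{-n-1}$ for
$x\in\fa$ (\cite{FZ}, \cite{Li1}). The modes $L^\fa(n)$ of $\omega^\fa$ satisfy
$[L^\fa(0),x(n)]=-nx(n)$.

From now on $V=V_l(\fg)$ and $M=L'_{k_0,l}$. Let $s_1,s_2$ be an orthonormal
basis of $\fs$, and put
\[
 \omega^\fs=\frac1{2l}\big(s_1(-1)s_1+s_2(-1)s_2\big),\qquad
 \omega=\omega^\fg-\omega^\fs .
\]
By the coset construction \cite[\S 5]{FZ}, $\omega$ is killed by all $h(n)$
with $h\in\fs$, $n\ge0$. Its modes $L(n)=L^\fg(n)-L^\fs(n)$ on $V$ and on $M$
commute with all $h(n)$, and they satisfy the Virasoro relations with central
charge
\[
 c_2=\frac{8l}{l+3}-2=2c_1,\qquad\text{where }
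 c_1=\frac{3k}{k+2}=\operatorname{rank}V_k(\fsl_2).
\]

\subsection{The $q$-traces}

Let $\psi$ be the flip of $V_k(\fsl_2)^{\otimes2}$, and let $\tau=\nu^2\psi$,
with $\nu$ acting diagonally. The construction of Barron, Dong and Mason
\cite{BDM} turns the $\nu$-twisted module $L_{k_0,k}$ into a $\tau$-twisted
$V_k(\fsl_2)^{\otimes2}$-module. The two summands of the conformal vector act
on it by $\frac1{4z}Y(\omega^{\fsl_2},\pm z^{1/2})+\frac{c_1}{32z^2}$, so the
grading operator is $L^\tau(0)=\frac12L^{\fsl_2}(0)+\frac{c_1}{16}$. Define
\[
 \chi^\nu=\tr_{L_{k_0,k}}q^{L^{\fsl_2}(0)-c_1/24},\quad
 \chi^\tau=\tr_{L_{k_0,k}}q^{L^\tau(0)-c_2/24},\quad
 f=\tr_{\Omega_{k_0,l}}q^{L(0)-c_2/24}.
\]
The formula for $L^\tau(0)$ says that $\chi^\tau(q)=\chi^\nu(q^{1/2})$.

Let $w$ be a highest weight vector of a level $\ell$ standard module for
$\hat\fsl_2[\nu]$ or $\hat\fg[\sigma]$, with $H(0)w=mw$. Take for $\{a_j\}$ the
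eigenbasis of \eqref{table}, so that $[a_j,b_j]=\mu_jH/\langle H,H\rangle$.
Apply \eqref{J2} with $u=a_j$, $v=b_j$ to $w$, and extract the coefficient of
$z^{-2}$. The left side contributes only for $a_j=H$. Summing over $j$, we get
\[
 2(\ell+h^\vee)L^\fa(0)w=
 \bigg(\frac{m^2-m\sum_jr_j\mu_j}{\langle H,H\rangle}
 +\frac\ell2\sum_jr_j(1-r_j)\bigg)w .
\]
The two sums equal $\frac23$ and $\frac49$ for $\nu$, and $2$ and $\frac54$ for
$\sigma$. Put $\xi=\frac{k-1}3-k_0$. Since $h_1=H(0)+\frac23c$, we have
$m=\xi+\frac13$ for $L_{k_0,k}$ and $m=2\xi+1$ for $M$. The lowest weights of
these two modules are therefore
\[
 \lambda=\frac{\xi^2}{4(k+2)}+\frac{4k-1}{36(k+2)},\qquad
 \lambda'=\frac{\xi^2}{8(k+2)}+\frac{5k+2}{16(k+2)} .
\]
The same use of \eqref{J2} for $\fs$, where $r=\frac16,\frac56$, shows that
$L^\fs(0)$ acts on $\Omega_{k_0,l}$ as the scalar
$\frac14\sum r(1-r)=\frac5{72}$. Finally,
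\[
 \lambda'-\frac5{72}-\frac{c_2}{24}=\frac{\xi^2}{8(k+2)}-\frac1{144}
 =\frac12\Big(\lambda-\frac{c_1}{24}\Big).
\]
So $f(q)$ and $\chi^\nu(q^{1/2})$ begin with the same power of $q$. After this
power is removed, they are the two sides of Theorem \ref{thm:char}. We have
proved:

\begin{proposition}\label{prop:trace}
For $0\le k_0\le k$,
\[
 f(q)=\chi^\tau(q)=\chi^\nu(q^{1/2})
 =q^{\frac{\xi^2}{8(k+2)}-\frac1{144}}\ch_{k_0,k}(q^{1/6},q^{2/6}).
 \tag*{$\Box$}
\]
\end{proposition}

\section{The GVOA $\Omega^A$ and its action on the vacuum spaces}

Let $Q\subset\fs$ be the root lattice of $\fg$, and put
$(\alpha,\beta)=\langle\alpha,\beta\rangle/l$. The vacuum space
$\Omega=\Omega_V$ decomposes as $\bigoplus\Omega^\alpha_n$, where $\alpha\in Q$
is the weight for the operators $h(0)$, $h\in\fs$, and $n$ is the eigenvalue of
$L(0)$. On $\Omega^\alpha$ we have
\begin{equation}\label{Ls}
 L(0)=L^\fg(0)-\tfrac12(\alpha,\alpha),\qquad
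 L(-1)=L^\fg(-1)-\tfrac1l\alpha(-1).
\end{equation}
Thus $n\in\frac1l\Z$. For fixed $\alpha$, the spaces $\Omega^\alpha_n$ are
finite-dimensional and vanish for $n\ll0$. Note that $\one\in\Omega^0_0$ and
$\omega\in\Omega^0_2$, and that a root vector $x_\alpha\in\fg\subset V$ lies in
$\Omega^\alpha$.

\subsection{Projected vertex operators}

Let $W$ be $V$ or $M$, and let $p\colon W\to\Omega_W$ be the projection with
kernel $\hat\fs_-W$. For $u\in\Omega$ and $\alpha\in\fs$ set
\[
 Z(u,z)=p\,Y_W(u,z)\big|_{\Omega_W},\qquad
 \Gamma^\pm(\alpha,z)=\exp\bigg(-\sum_{\pm n>0}
 \frac{\alpha(n)}{ln}z^{-n}\bigg),
\]
where $n$ runs over $\Z$ if $W=V$ and over $\frac16\Z$ if $W=M$.

\begin{lemma}\label{lem:Z}
Let $u\in\Omega^\alpha$, $v\in\Omega^\beta$ and $w\in\Omega_W$.
\begin{itemize}
\item[(i)] With respect to \eqref{SvN},
$Y_W(u,z)=\Gamma^-(\alpha,z)\Gamma^+(\alpha,z)\otimes Z(u,z)$.
\item[(ii)] $p\,Y_W(u,z_1)Y_W(v,z_2)w=F\cdot Z(u,z_1)Z(v,z_2)w$, where
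\[
 F=(1-z_2/z_1)^{(\alpha,\beta)}\ \ (W=V),\qquad
 F=\prod_{j=0}^5\big(1-\eta^{-j}(z_2/z_1)^{1/6}\big)^{(\sigma^j\alpha,\beta)}
 \ \ (W=M).
\]
\item[(iii)] Let $X$ be a nonzero subspace of $\Omega_W$, assumed $Q$-graded if
$W=V$. If $X$ is stable under the coefficients of $Z(x_\gamma,z)$ for all roots
$\gamma$, then $X=\Omega_W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $h(n)$ be a mode of $\fs$ on $W$, with $h\in\fs_n$ if $W=M$. By
\eqref{J1}, $[h(n),Y_W(u,z)]=\langle h,\alpha\rangle z^nY_W(u,z)$. Hence
$\Gamma^-(\alpha,z)^{-1}Y_W(u,z)\Gamma^+(\alpha,z)^{-1}$ commutes with
$\hat\fs_\pm$, and so it acts only on the factor $\Omega_W$. Applying $p$ shows
that it acts there as $Z(u,z)$.

(ii) By (i), $F$ is the scalar produced by moving $\Gamma^+(\alpha,z_1)$ past
$\Gamma^-(\beta,z_2)$. This scalar is
$\exp\big(-\sum_{n>0}(\alpha_{[n]},\beta)(z_2/z_1)^n/n\big)$, where
$\alpha_{[n]}=\alpha$ if $W=V$ and
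$\alpha_{[n]}=\frac16\sum_{j=0}^5\eta^{-6nj}\sigma^j\alpha$ if $W=M$. Summing
the logarithmic series gives the stated formulas.

(iii) The space $S(\hat\fs_-)\otimes X$ is stable under all modes of $\fs$ and,
by (i), under all modes of the root vectors. It is therefore a nonzero
submodule of the irreducible module $W$.
\end{proof}

Put $\kappa=-12\sqrt3\,i$ and fix a logarithm of $\kappa$. For
$u\in\Omega^\alpha$ define operators on $\Omega$ and on
$\Omega_M=\Omega_{k_0,l}$ by
\begin{equation}\label{defY}
 \Y(u,z)\big|_{\Omega^\gamma}=z^{-(\alpha,\gamma)}Z(u,z),\qquad
 \Y_M(u,z)=(\kappa z)^{(\alpha,\alpha)/2}Z(u,z),
\end{equation}
and extend linearly in $u$. For $\alpha=0$ these are the restrictions of
$Y(u,z)$ and $Y_M(u,z)$, by Lemma \ref{lem:Z}(i).

\begin{lemma}\label{lem:der}
$\Y(L(-1)u,z)=\frac d{dz}\Y(u,z)$ and $\Y_M(L(-1)u,z)=\frac d{dz}\Y_M(u,z)$.
\end{lemma}

\begin{proof}
Let $u\in\Omega^\alpha$. Write \eqref{J2} for the pair $(h,u)$ with $h\in\fs$,
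and apply $p$ to its value on a vacuum vector $w$. On the left only the mode
$h(0)$ survives. For $W=V$ and $w\in\Omega^\gamma$ this gives
\[
 p\,Y(\alpha(-1)u,z)w=\langle\alpha,\gamma\rangle z^{-1}Z(u,z)w .
\]
For $W=M$ there is no zero mode, so
$p\,Y_M(h(-1)u,z)w=-r\langle h,\alpha\rangle z^{-1}Z(u,z)w$ for $h\in\fs_r$,
$r=\frac16,\frac56$. These two eigenspaces are isotropic, so each component $h$
of $\alpha$ has $\langle h,\alpha\rangle=\frac12\langle\alpha,\alpha\rangle$.
Hence
\[
 p\,Y_M(\alpha(-1)u,z)w=-\tfrac12\langle\alpha,\alpha\rangle z^{-1}Z(u,z)w .
\]
By \eqref{Ls}, $Z(L(-1)u,z)w$ is thus obtained from $Z(u,z)w$ by applying
$\frac d{dz}-\frac{(\alpha,\gamma)}z$ in the first case and
$\frac d{dz}+\frac{(\alpha,\alpha)}{2z}$ in the second. In view of
\eqref{defY}, this is the assertion.
\end{proof}

\begin{lemma}\label{lem:Jac}
The map $\Y$ satisfies \eqref{GJ} for $u\in\Omega^\alpha$, $v\in\Omega^\beta$,
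$w\in\Omega^\gamma$, with $(g,h)=(\alpha,\beta)$ and $(g,f)=(\alpha,\gamma)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:Z}(ii) gives
\[
 p\,Y(u,z_1)Y(v,z_2)w=(z_1-z_2)^{(\alpha,\beta)}z_1^{(\alpha,\gamma)}
 z_2^{(\beta,\gamma)}\,\Y(u,z_1)\Y(v,z_2)w,
\]
and similarly in the opposite order. For $y\in V$, $h\in\fs$ and $n\ge1$, the
field $Y(h(-n)y,z)$ is the normally ordered product of
$\frac1{(n-1)!}(\frac d{dz})^{n-1}Y(h,z)$ and $Y(y,z)$. Again only $h(0)$
survives, so
\[
 p\,Y(h(-n)y,z_2)w=(-1)^{n-1}\langle h,\gamma\rangle z_2^{-n}\,p\,Y(y,z_2)w .
\]
Since $Y(u,z_0)v=\Gamma^-(\alpha,z_0)Z(u,z_0)v$, it follows that
\begin{align*}
 p\,Y(Y(u,z_0)v,z_2)w&=(1+z_0/z_2)^{(\alpha,\gamma)}Z(Z(u,z_0)v,z_2)w\\
 &=z_0^{(\alpha,\beta)}(z_2+z_0)^{(\alpha,\gamma)}z_2^{(\beta,\gamma)}\,
 \Y(\Y(u,z_0)v,z_2)w .
\end{align*}
Now apply $p$ to the Jacobi identity of $V$ and divide by
$z_0^{(\alpha,\beta)}z_1^{(\alpha,\gamma)}z_2^{(\beta,\gamma)}$. The result is
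\eqref{GJ}, because $\big(\frac{z_2+z_0}{z_1}\big)^s$ may be replaced by
$\big(\frac{z_1-z_0}{z_2}\big)^{-s}$ in the presence of
$\delta\big(\frac{z_1-z_0}{z_2}\big)$.
\end{proof}

Axiom (a) for $\Y$ is immediate from \eqref{defY}. So $\Omega$ satisfies axioms
(a)--(c) with the infinite group $Q$, and it remains to pass to a finite
quotient of $Q$.

\subsection{The group $A$ and the GVOA $\Omega^A$}

Let $K=2lQ$ and $G=Q/K$. Since $(K,Q)\subset2\Z$, the form $(\cdot\,,\cdot)$
induces a form on $G$ with values in $\frac1l\Z/2\Z$.

The character of $V$ is invariant under the translations in the affine Weyl
group. These shift a weight $\alpha$ by an arbitrary element of $lQ$ and
preserve $L^\fg(0)-\frac12(\alpha,\alpha)$. By \eqref{SvN} and \eqref{Ls},
$\dim\Omega^\alpha_n$ therefore depends only on $n$ and $\alpha+lQ$. Clearly
$\Omega^0_0=\C\one$, and $\Omega^0_1=0$ because no nonzero element of $\fs$ is
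a vacuum vector. Hence
\[
 \dim\Omega^\gamma_0=1,\qquad\Omega^\gamma_1=0\qquad(\gamma\in K).
\]

Let $B=\bigcup_{\gamma\in K}\Omega^\gamma_0\setminus\{0\}$. For $t\in B$ we have
$L(-1)t=0$, so by Lemma \ref{lem:der} the operators $\Y(t,z)$ and $\Y_M(t,z)$
do not depend on $z$. We denote them by $v\mapsto t\cdot v$ and by $\Y_M(t)$.
For $u=t$ the exponents in \eqref{GJ} are even integers, so \eqref{GJ} is an
ordinary Jacobi identity. Its residues in $z_0$ and in $z_1$ give
\begin{equation}\label{central}
 \Y(v,z)(t\cdot w)=t\cdot\Y(v,z)w=\Y(t\cdot v,z)w\qquad(v,w\in\Omega).
\end{equation}
In particular $t$ commutes with $L(0)$. Its kernel is $Q$-graded and stable
under $\Y$, and it is proper because $t\cdot\one=t$. By Lemma \ref{lem:Z}(iii)
the kernel is zero. Thus $B$ is closed under the product $t\cdot t'$, which is
commutative and associative by \eqref{central}. Inverses exist because
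$\Omega^\gamma_0\cdot\Omega^{-\gamma}_0=\C\one$. So $B$ is an abelian group
acting on $\Omega$, and the weight map gives an exact sequence
$1\to\C^\times\to B\to K\to0$.

The automorphism $\sigma$ of $V$ commutes with $p$, fixes $\omega$ and
preserves the form. It therefore preserves $\Y$ and acts on $B$ as a group
automorphism. Define
\[
 A=\{\sigma(t)\cdot t^{-1}\mid t\in B\}.
\]
The homomorphism $t\mapsto\sigma(t)\cdot t^{-1}$ kills $\C^\times$. It covers
$\sigma-1$, which by \eqref{sigma} is an automorphism of $K$. Hence the weight
map restricts to an isomorphism $A\to K$. Set
\[
 I=\operatorname{span}\{v-a\cdot v\mid v\in\Omega,\ a\in A\},\qquad
 \Omega^A=\Omega/I .
\]

\begin{theorem}\label{thm:GVOA}
With the map induced by $\Y$ and the vectors $\one+I$ and $\omega+I$, the space
$\Omega^A$ is a simple GVOA of level $l$ and rank $c_2$, associated with $G$
and $(\cdot\,,\cdot)$.
\end{theorem}

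\begin{proof}
The group $A$ permutes the summands $\Omega^\alpha$ freely and preserves the
$L(0)$-grading. So $\Omega^A$ is $G$-graded, and each $\Omega^\alpha$ maps
isomorphically onto the component of degree $\alpha+K$. As $G$ is finite, the
grading restrictions follow. By \eqref{central}, $\Y$ descends to $\Omega^A$.
Axioms (a)--(c) descend with it, since they involve the form only modulo $2\Z$.

Let $\bar X\ne0$ be a $G$-graded stable subspace of $\Omega^A$. Then
$\bigoplus_\alpha\{v\in\Omega^\alpha\mid v+I\in\bar X\}$ is a nonzero
$Q$-graded stable subspace of $\Omega$. By Lemma \ref{lem:Z}(iii) it equals
$\Omega$, so $\bar X=\Omega^A$.
\end{proof}

\begin{remark}\label{rem:form}
In \cite{DL1} and \cite{Bor} the form is also required to be nondegenerate. Let
$Q^\circ$ be the weight lattice, which contains $Q$ with index $3$. The radical
of the form on $G$ is $(Q\cap2lQ^\circ)/2lQ$. It is zero if $3\nmid l$, but it
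has order $3$ if $3\mid l$. In the latter case the nondegeneracy asserted in
\cite[\S 4.4]{Bor} needs a small correction. One grades $\Omega^A$ by the
larger group $Q^\circ/2lQ$, with zero components outside $G$. There the form is
nondegenerate, with values in $\frac1{3l}\Z/2\Z$. Neither the space nor the
operators change.
\end{remark}

\subsection{The action of $\Omega^A$ on $\Omega_{k_0,l}$}

The following lemma shows that $\Y_M$ descends to $\Omega^A$, and it explains
the constant $\kappa$.

\begin{lemma}\label{lem:desc}
For $t\in B$ and $v\in\Omega$,
\[
 \Y_M(t\cdot v,z)=\Y_M(t)\,\Y_M(v,z),\qquad \Y_M(\sigma t)=\Y_M(t).
\]
Consequently $\Y_M(a\cdot v,z)=\Y_M(v,z)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $t\in\Omega^\gamma$, $v\in\Omega^\beta$ and $n_j=(\sigma^j\gamma,\beta)$.
The $n_j$ are even integers, and \eqref{sigma} gives $n_{j+3}=-n_j$ and
$n_1+n_5=n_0$. By Lemma \ref{lem:Z}(i) and \eqref{defY},
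\[
 Y(t,z_0)v=z_0^{n_0}\big(t\cdot v+O(z_0)\big),\qquad
 Z(t,z)=(\kappa z)^{-(\gamma,\gamma)/2}\,\Y_M(t)\ \text{ on }\Omega_M .
\]
Apply $p$ to \eqref{J3} with $u=t$ and $w\in\Omega_M$, and use Lemma
\ref{lem:Z}(ii). For large $N$ the factor $(z_1-z_2)^NF$ is a Laurent
polynomial in $z_1^{1/6}$ and $z_2^{1/6}$. The substitution turns
$(z_2/z_1)^{1/6}$ into $1-z_0/(6z_2)+O(z_0^2)$. Comparing the coefficients of
$z_0^{N+n_0}$, we find
\[
 Z(t\cdot v,z)=(6z)^{-n_0}\prod_{j=1}^5(1-\eta^{-j})^{n_j}\,Z(t,z)Z(v,z).
\]
Pair $j=1$ with $j=4$, and $j=5$ with $j=2$. The product over $j$ becomes
\[
 2^{-n_0}\Big(\frac{1-\eta^{-1}}{1+\eta^{-1}}\Big)^{n_1}
 \Big(\frac{1-\eta}{1+\eta}\Big)^{n_5}
 =2^{-n_0}\Big(\frac i{\sqrt3}\Big)^{n_1}\Big(\frac{-i}{\sqrt3}\Big)^{n_5}
 =\Big(\frac i{2\sqrt3}\Big)^{n_0}.
\]
Thus $Z(t\cdot v,z)=(\kappa z)^{-(\gamma,\beta)}Z(t,z)Z(v,z)$. Multiplying by
$(\kappa z)^{(\gamma+\beta,\gamma+\beta)/2}$ gives the first identity.

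In a $\sigma$-twisted module, $(\sigma u)_n=e^{2\pi in}u_n$ for all $u\in V$.
The only power of $z$ in $Z(t,z)$ is the integer $-(\gamma,\gamma)/2$, so
$Z(\sigma t,z)=Z(t,z)$. This is the second identity.

Since $\Y_M(\one)=1$, the first identity makes $t\mapsto\Y_M(t)$ a
representation of $B$. By the second, it is trivial on $A$.
\end{proof}

We can now state the vertex-algebraic form of the duality.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $l=2k+1$ and $0\le k_0\le k$. Then $\Omega^A$ is a simple GVOA of
level $l$ and rank $c_2=6k/(k+2)$, associated with $G=Q/2lQ$. The map $\Y_M$
induces a linear map
\[
 \Omega^A\longrightarrow(\End\Omega_{k_0,l})[[z^{1/6l},z^{-1/6l}]]
\]
whose coefficients act irreducibly on $\Omega_{k_0,l}$. The $q$-trace
$\chi^\sigma$ of $\Omega_{k_0,l}$ with respect to the conformal vector
$\omega+I$ is well defined, and
\[
 \chi^\sigma(q)=f(q)=\chi^\tau(q).
\]
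\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:GVOA}. The induced map exists by Lemma
\ref{lem:desc}, and the action is irreducible by Lemma \ref{lem:Z}(iii). Since
$\omega\in\Omega^0$, the operator $\Y_M(\omega,z)$ is the restriction of
$Y_M(\omega,z)$. Hence $\chi^\sigma=f$, and $f=\chi^\tau$ by Proposition
\ref{prop:trace}.
\end{proof}

As in \cite{Bor}, the action in Theorem \ref{thm:main} is a linear map to
fields, and no axioms for twisted modules over a GVOA are invoked. Problems 1
and 2 of \cite{Bor} ask for a single algebraic structure over which $L_{k_0,k}$
and $\Omega_{k_0,l}$ are the same simple module. We do not settle these
problems.

\section*{Appendix: Comparison with relative vertex operators}

We check that $\Omega^A$ and its action are those of \cite[\S 4]{Bor}. There
$V$ and $M$ are embedded in the untwisted and twisted lattice spaces of
$Q^{\oplus l}$, and $\fs$ is embedded diagonally by $\alpha\mapsto\alpha_*$. A
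vector $u\in\Omega^\alpha$ is then a sum of terms $y\otimes\iota(a)$, where $y$
is a polynomial in the creation operators of $\fs_*^\perp$ and
$\bar a=\bar a'+\alpha_*/l$ with $\bar a'\perp\fs_*$.

\emph{The operators.} The relative vertex operators of such a term are given by
the same normally ordered formulas as the ordinary ones, with $\bar a'$ in
place of $\bar a$. (The $\fs_*$-part of the correction operator $\Delta_z$ in
the twisted formula kills these vectors, since each of its terms contains a
positive mode.) Passing to the relative operator therefore deletes the factors
$\Gamma^\pm(\alpha,z)$. In the untwisted case it also deletes
$z^{\alpha(0)/l}$. In the twisted case it also deletes
$z^{-(\alpha,\alpha)/2}$ and a nonzero constant depending only on $\alpha$. By
Lemma \ref{lem:Z}(i), the relative operators on $\Omega$ and $\Omega_M$ are
$\Y(u,z)$ and $C(\alpha)\Y_M(u,z)$, with $C(\alpha)\ne0$ and $C(0)=1$.

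\emph{The group.} The group used in \cite{Bor} consists of the lattice elements
$e_{\beta_*}$, $\beta\in2Q$. The vector $\iota(e_{\beta_*})$ spans the weight
space of $V_L$ of $\fs$-weight $l\beta$ and lowest degree, so it spans
$\Omega^{l\beta}_0$. Its relative operator is $e_{\beta_*}$. These vectors form
a $\sigma$-stable subgroup of $B$ that maps isomorphically onto $K$. Such a
subgroup contains every $\sigma(t)\cdot t^{-1}$, so it equals $A$. The two
GVOAs thus coincide.

\emph{The constants.} Multiplication by $e_{\beta_*}$ changes neither $\bar a'$
nor the action of $a$ on the one-dimensional twisted module for the lattice
group. The relative twisted operators are therefore $A$-invariant, and by Lemma
\ref{lem:desc} the function $C$ factors through $G$. Rescaling $\Y_M$ by such a
function affects no assertion of Theorem \ref{thm:main}.

\begin{thebibliography}{BKMP}

\bibitem[BDM]{BDM} K.~Barron, C.~Dong, G.~Mason, \emph{Twisted sectors for
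tensor product vertex operator algebras associated to permutation groups},
Comm. Math. Phys. 227 (2002), 349--384; arXiv:math/9803118.

\bibitem[Bor]{Bor} J.~Borcea, \emph{Dualities and vertex operator algebras of
affine type}, J. Algebra 258 (2002), 389--441; arXiv:math/0212177.

\bibitem[BKMP]{BKMP} M.~Butorac, S.~Ko\v{z}i\'c, A.~Meurman, M.~Primc,
\emph{Lepowsky's and Wakimoto's product formulas for the affine Lie algebras
$C_l^{(1)}$}, arXiv:2403.05456.

\bibitem[DL1]{DL1} C.~Dong, J.~Lepowsky, \emph{Generalized Vertex Algebras and
Relative Vertex Operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DL2]{DL2} C.~Dong, J.~Lepowsky, \emph{The algebraic structure of
relative twisted vertex operators}, J. Pure Appl. Algebra 110 (1996), 259--295.

\bibitem[DLM]{DLM} B.~Doyon, J.~Lepowsky, A.~Milas, \emph{Twisted vertex
operators and Bernoulli polynomials}, Commun. Contemp. Math. 8 (2006),
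247--307; arXiv:math/0311151.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky, A.~Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[FZ]{FZ} I.~Frenkel, Y.~Zhu, \emph{Vertex operator algebras associated
to representations of affine and Virasoro algebras}, Duke Math. J. 66 (1992),
123--168.

\bibitem[K]{K} V.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KS]{KS} S.~Kumar, J.~R.~Stembridge, \emph{Special isogenies and tensor
product multiplicities}, arXiv:0706.2324.

\bibitem[L1]{L1} J.~Lepowsky, \emph{Application of the numerator formula to
$k$-rowed plane partitions}, Adv. Math. 35 (1980), 179--194.

\bibitem[L2]{L2} J.~Lepowsky, \emph{Calculus of twisted vertex operators},
Proc. Nat. Acad. Sci. USA 82 (1985), 8295--8299.

\bibitem[LM]{LM} J.~Lepowsky, S.~Milne, \emph{Lie algebraic approaches to
classical partition identities}, Adv. Math. 29 (1978), 15--59.

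\bibitem[LW]{LW} J.~Lepowsky, R.~L.~Wilson, \emph{The structure of standard
modules, I: Universal algebras and the Rogers-Ramanujan identities}, Invent.
Math. 77 (1984), 199--290.

\bibitem[Li1]{Li1} H.~Li, \emph{Local systems of twisted vertex operators,
vertex operator superalgebras and twisted modules}, Contemp. Math. 193 (1996),
203--236.

\bibitem[Li2]{Li2} H.~Li, \emph{On abelian coset generalized vertex algebras},
Commun. Contemp. Math. 3 (2001), 287--340; arXiv:math/0008062.

\bibitem[Mc]{Mc} K.~McGerty, \emph{Langlands duality for representations and
quantum groups at a root of unity}, arXiv:0902.1485.

\bibitem[W]{W} M.~Wakimoto, \emph{Two formulae for specialized characters of
Kac-Moody Lie algebras}, preprint, 1983.

\end{thebibliography}

\end{document}
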